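\documentclass[times,sort&compress,3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dto}{\rightsquigarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\oh}{\mathrm{o}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\Exp}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
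\newcommand{\Cn}{\hat{C}_n}
\newcommand{\Cnb}{C_n^{\beta}}
\newcommand{\Cbb}{\mathbb{C}_n^{\beta}}

\begin{document}

\begin{frontmatter}
\title{A Chibisov--O'Reilly theorem for the empirical beta copula process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berghaus and Segers proved that the empirical beta copula process converges weakly after division by $g^\omega$, where $g$ vanishes on part of the boundary of the unit cube and $\omega<1/2$. They assumed geometric strong mixing, absence of ties, and bounds on the second derivatives of the copula. We replace the powers of $g$ by all weights that pass an integral test, allow ties and every mixing rate $\Oh(k^{-a})$ with $a>1$, and use first derivatives only. For independent observations the test is that of Chibisov and O'Reilly. For the weights that pass it, our conditions on the copula are then necessary as well as sufficient, and the test itself is necessary unless the copula is degenerate in the tails. For dependent observations the test is optimal at every mixing rate covered; at the rate $\Oh(k^{-a})$, the exact range of exponents is $\omega<(1-1/a)/2$. Weighted Cram\'er--von Mises statistics and the estimation of Pickands dependence functions serve as applications.
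\end{abstract}
\end{frontmatter}

\section{Introduction}

Rank-based procedures for multivariate data can often be written as functionals of the empirical copula, and their large-sample behavior then follows from a limit theorem for the empirical copula process. In the supremum norm, this theorem needs little. It is enough that the first-order partial derivatives of the copula are continuous away from certain faces of the unit cube \cite{Seg12} and that the strong mixing coefficients are $\Oh(k^{-a})$ for some $a>1$ \cite{BucVol13,Rio17}. The same holds for the empirical beta copula of \cite{SegSibTsu17}, a smoothed estimator that is itself a copula; see \cite{KojYi} for other smoothers.

Functionals that put much mass near the boundary call for weighted norms. For the univariate empirical process of an iid sample, the possible weights are described exactly by the integral test of Chibisov and O'Reilly \cite{Chi64,ORe74,CCHM86}. For univariate sequences with mixing rate $\Oh(k^{-a})$ and $a>1+\sqrt2$, Shao and Yu \cite{ShaYu96} obtained power weights with exponent $\omega<(1-1/a)/2$. Less is known for copulas. Berghaus, B\"ucher and Volgushev \cite{BerBucVol17} found the natural boundary function $g$ and proved convergence of a clipped empirical copula process with weight $g^\omega$, $\omega<1/2$. Berghaus and Segers \cite[Theorem~2]{BerSeg18} showed that for the empirical beta copula no clipping is needed. Both theorems require geometric mixing and a growth condition on the second derivatives of the copula, and the second one excludes ties. An abstract version \cite[Theorem~4.5]{BerBucVol17} allows other forms of dependence at the price of a smaller range of $\omega$. It keeps the second-order condition, as does the later work on subsampling in \cite{KojSte19}.

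In this paper we determine what weighted convergence of the empirical beta copula process requires. Theorem~\ref{thm:main} gives convergence with weight $q(g)$ under an integral test on $q$, adapted to the mixing rate, and two conditions on the first derivatives of the copula. It contains \cite[Theorem~2]{BerSeg18}. Theorem~\ref{thm:iid} is the converse for iid samples. It shows in particular that the smoothness condition of \cite{Seg12} is necessary, even without weights, and that this condition alone does not suffice for any exponent $\omega>0$. Theorem~\ref{thm:sharp} shows that the integral test cannot be improved at any of the mixing rates covered, even for the independence copula.

The proof does not linearize the process near the boundary, which is why second derivatives are not needed. We bound the process there directly, by means of a maximal inequality for boxes inside a set of small probability. This inequality loses no logarithmic factor.

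Section~\ref{sec:main} states the results. Sections~\ref{sec:cvm} and~\ref{sec:pick} extend the two applications considered in \cite{BerSeg18}. The theorems are proved in Section~\ref{sec:proof} from the lemmas collected in Section~\ref{sec:aux}.

\section{Notation and main results}
\label{sec:main}

Let $d\ge2$ and let $(\bm X_i)_{i\in\Z}$ be a strictly stationary sequence in $\R^d$ with continuous margins $F_1,\dots,F_d$ and copula $C$. Put $U_{i,j}=F_j(X_{i,j})$, and let $\bm U=(U_1,\dots,U_d)$ be a generic vector with distribution function $C$. The distribution function of $(U_j,U_k)$ is $C_{jk}$. For $s\in[0,1]$ we write $\bar s=s\wedge(1-s)$. The letter $K$ denotes positive constants whose value may change from one occurrence to the next.

The ranks $(R_{1,j},\dots,R_{n,j})$ are a permutation of $(1,\dots,n)$ such that $R_{i,j}<R_{i',j}$ whenever $X_{i,j}<X_{i',j}$. Ties may be broken by any measurable rule, for instance by order of appearance. The empirical copula and the empirical beta copula are
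\[
  \Cn(\bm u)=\frac1n\sum_{i=1}^n\prod_{j=1}^d\ind\{R_{i,j}\le nu_j\},
  \qquad
  \Cnb(\bm u)=\Exp_{\bm u}\Cn(\bm W),
  \qquad \bm u\in[0,1]^d.
\]
Here $nW_1,\dots,nW_d$ are independent, $nW_j\sim\operatorname{Bin}(n,u_j)$, and $\Exp_{\bm u}$ integrates over $\bm W$ only. Since the ranks are permutations, $\Cnb$ is a copula \cite{SegSibTsu17}. We study $\Cbb=\sqrt n(\Cnb-C)$.

As in \cite{BerBucVol17,BerSeg18}, let
\[
  g(\bm u)=\bigwedge_{j=1}^d\Bigl\{u_j\wedge\bigvee_{k\ne j}(1-u_k)\Bigr\}.
\]
For every $j$, the value of a copula at $\bm u$ lies between $0\vee\{u_j-\sum_{k\ne j}(1-u_k)\}$ and $u_j$. Hence
\begin{equation}
\label{eq:trivial}
  |\Cbb(\bm u)|\le d\sqrt n\,g(\bm u).
\end{equation}
A \emph{weight} is a continuous nondecreasing function $q:(0,1]\to(0,\infty)$ with $q(t)/t\to\infty$ as $t\downarrow0$. Ratios with denominator $q(g)$ are set to zero on $\{g=0\}$. We call $q$ \emph{admissible} if $\Cbb/q(g)$ converges weakly, in the sense of \cite{VanWel96}, in the space $\ell^\infty([0,1]^d)$ of bounded functions with the supremum norm. By \eqref{eq:trivial}, the paths of $\Cbb/q(g)$ are continuous and vanish on $\{g=0\}$, so the same is true of any weak limit.

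The strong mixing coefficient $\alpha(k)$ is the supremum of $|\Prob(A\cap B)-\Prob(A)\Prob(B)|$ over $A\in\sigma(\bm X_i:i\le0)$ and $B\in\sigma(\bm X_i:i\ge k)$. A \emph{rate function} is a function $\phi:(0,1]\to(0,\infty)$ such that $\phi(t)/t$ is nonincreasing and $\phi(t)/t^\kappa$ is nondecreasing for some $\kappa\in(0,1/2]$.

\begin{condition}
\label{cond:mix}
The rate function $\phi$ satisfies $\sum_{k\ge1}\{\alpha(k)\wedge t\}\le K\phi(t)$ for all $t\in(0,1]$.
\end{condition}

This sum is the usual bound on the serial covariances of an event of probability $t$; see \cite{DMR94,Rio17}. One can take
\begin{equation}
\label{eq:rates}
  \phi(t)=
  \begin{cases}
    t & \text{for iid or $m$-dependent sequences},\\
    t\{2+\ln(1/t)\} & \text{if $\alpha(k)$ decays geometrically},\\
    t^{1-1/a} & \text{if $\alpha(k)=\Oh(k^{-a})$ with $a>1$}.
  \end{cases}
\end{equation}
Let $\Qc_\phi$ be the class of weights $q$ such that
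\begin{equation}
\label{eq:test}
  \int_0^1\exp\Bigl\{-c\,\frac{q(t)^2}{\phi(t)}\Bigr\}\frac{\diff t}{t}<\infty
  \qquad\text{for every } c>0.
\end{equation}
For $\phi(t)=t$ this is the Chibisov--O'Reilly class, which we denote by $\Qc$. A weight belongs to $\Qc_\phi$ if $q(t)^2/\{\phi(t)\ln\ln(1/t)\}\to\infty$ as $t\downarrow0$, and it does not if this ratio stays bounded.

The first condition on the copula is the one of \cite{Seg12}.

\begin{condition}
\label{cond:first}
For each $j$, the derivative $\dot C_j=\partial C/\partial u_j$ exists and is continuous on $V_j=\{\bm u\in[0,1]^d:0<u_j<1\}$.
\end{condition}

We put $\dot C_j=0$ outside $V_j$. The second condition involves the bivariate margins only. For $t\in(0,1/2]$ and $s\in(0,1)$, define
\[
  p(t,s)=\max_{j\ne k}\bigl\{\partial_sC_{jk}(s,t)+1-\partial_sC_{jk}(s,1-t)\bigr\}
  =\max_{j\ne k}\Prob(\bar U_k\le t\mid U_j=s).
\]
The condition says that the extreme values of one coordinate do not concentrate too much near a single value of another one.

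\begin{condition}
\label{cond:bdry}
There exists $r\in\Qc_\phi$ such that $\sup_{0<s<1}p(t,s)\,r(\bar s)=\oh\{q(t)\}$ as $t\downarrow0$.
\end{condition}

For a bounded measurable function $f$, let $\alpha_n(f)=n^{-1/2}\sum_{i=1}^n\{f(\bm U_i)-\Exp f(\bm U)\}$. We write $\alpha_n(B)$ if $f$ is the indicator of a set $B$, $\alpha_n(\bm u)$ if $B=[\bm 0,\bm u]$, and $\alpha_{n,j}(s)$ if $B=\{\bm x:x_j\le s\}$. Condition~\ref{cond:mix} implies $\alpha(k)=\Oh(k^{-1-\kappa})$; see \eqref{eq:alpha} below. At such a rate, \cite[Theorem~7.3]{Rio17} (see also \cite{Buc15}) gives $\alpha_n\dto\alpha_C$ in $\ell^\infty([0,1]^d)$, where $\alpha_C$ is a centered Gaussian process with continuous paths and covariance function $\sum_{i\in\Z}\Cov(\ind\{\bm U_0\le\bm u\},\ind\{\bm U_i\le\bm v\})$. Its margins are denoted by $\alpha_{C,j}$. Under Condition~\ref{cond:first}, put
\[
  \Cb_C(\bm u)=\alpha_C(\bm u)-\sum_{j=1}^d\dot C_j(\bm u)\,\alpha_{C,j}(u_j).
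\]

\begin{theorem}
\label{thm:main}
Let $q\in\Qc_\phi$. Under Conditions~\ref{cond:mix}, \ref{cond:first} and~\ref{cond:bdry}, we have, in $\ell^\infty([0,1]^d)$,
\[
  \Cbb/q(g)\dto\Cb_C/q(g),\qquad n\to\infty.
\]
\end{theorem}

Many copulas satisfy the simple bound
\begin{equation}
\label{eq:linear}
  p(t,s)\le Kt/\bar s,\qquad t\in(0,1/2],\ s\in(0,1),
\end{equation}
and then Condition~\ref{cond:bdry} need not be checked.

\begin{corollary}
\label{cor:simple}
Under Conditions~\ref{cond:mix} and~\ref{cond:first} and the bound \eqref{eq:linear}, the conclusion of Theorem~\ref{thm:main} holds for every $q\in\Qc_\phi$. In particular, if $\alpha(k)=\Oh(k^{-a})$ for some $a>1$, then $\Cbb/g^\omega\dto\Cb_C/g^\omega$ for all $0\le\omega<(1-1/a)/2$.
\end{corollary}

The copulas in \cite{BerBucVol17,BerSeg18} are assumed to satisfy Condition~\ref{cond:first} and to have continuous second derivatives $\ddot C_{jk}$ on $V_j\cap V_k$ with
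\begin{equation}
\label{eq:second}
  |\ddot C_{jk}(\bm u)|\le K\min\Bigl\{\frac1{u_j(1-u_j)},\frac1{u_k(1-u_k)}\Bigr\},\qquad j,k\in\{1,\dots,d\}.
\end{equation}
We call this the \emph{second-order condition}. Integrating \eqref{eq:second} over $u_k\in(0,t)$ and $u_k\in(1-t,1)$ yields \eqref{eq:linear}, so Corollary~\ref{cor:simple} contains \cite[Theorem~2]{BerSeg18}. The bound \eqref{eq:linear} also holds if the functions $s\mapsto\partial_sC_{jk}(s,t)$ are monotone, because a nonnegative monotone function on $(0,1)$ with integral $t$ is at most $t/\bar s$ at $s$.

For independent observations, Theorem~\ref{thm:main} has a converse. Its last part uses the nondegeneracy condition
\begin{equation}
\label{eq:nondeg}
  \liminf_{t\downarrow0}\,t^{-1}\Exp\bigl[\Var(\ind\{U_k\le t\}\mid U_j)\bigr]>0
  \qquad\text{for some } j\ne k,
\end{equation}
which says that the event $\{U_k\le t\}$ is not asymptotically determined by $U_j$.

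\begin{theorem}
\label{thm:iid}
Let the $\bm X_i$ be iid with an arbitrary copula $C$, let $\phi(t)=t$, and let $q$ be a weight.
\begin{enumerate}
\item[(i)] If $q$ is admissible, then Condition~\ref{cond:first} holds.
\item[(ii)] If $q\in\Qc$, then $q$ is admissible if and only if Conditions~\ref{cond:first} and~\ref{cond:bdry} hold.
\item[(iii)] If \eqref{eq:nondeg} holds, then $q$ is admissible if and only if $q\in\Qc$ and Conditions~\ref{cond:first} and~\ref{cond:bdry} hold.
\end{enumerate}
Under the second-order condition, the admissible weights are exactly the members of $\Qc$.
\end{theorem}

For dependent observations, no larger class than $\Qc_\phi$ can be obtained from the mixing rate.

\begin{theorem}
\label{thm:sharp}
For every rate function $\phi$ and every $d\ge2$, there is a strictly stationary sequence that satisfies Condition~\ref{cond:mix}, has the independence copula, has no ties almost surely, and whose admissible weights are exactly the members of $\Qc_\phi$. For the second and third functions in \eqref{eq:rates}, its mixing coefficients are $\Oh(e^{-k})$ and $\Oh(k^{-a})$, respectively.
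\end{theorem}

In particular, Corollary~\ref{cor:simple} fails at $\omega=(1-1/a)/2$. The next example shows that the second-order condition in \cite{BerSeg18} cannot simply be deleted, however small $\omega>0$ is.

\begin{example}
Let $1/2<\gamma<1$ and take an iid sample from $(X_1,X_2)=(U_1,U_1^\gamma Z)$, where $U_1$ is uniform on $(0,1)$ and $Z$ is an independent standard normal variable with distribution function $\Phi$. With $y=F_2^{-1}(u_2)$,
\[
  \dot C_1(\bm u)=\Phi(yu_1^{-\gamma}),\qquad
  \dot C_2(\bm u)=\frac{\int_0^{u_1}x^{-\gamma}\Phi'(yx^{-\gamma})\diff x}{\int_0^1x^{-\gamma}\Phi'(yx^{-\gamma})\diff x},
\]
so Condition~\ref{cond:first} holds. The law of $U_1$ given $X_2=y$ has a monotone likelihood ratio in $|y|$. Therefore $\Prob(U_1\le t\mid U_2=s)\le t^{1-\gamma}$, with equality at $s=1/2$, and $\Prob(U_1>1-t\mid U_2=s)\le t/(2\bar s)$. Further, $\Prob(\bar U_2\le t\mid U_1=s)$ is nondecreasing in $s$ with integral $2t$. It follows that $p(t,1/2)\ge t^{1-\gamma}$ and $p(t,s)\le t^{1-\gamma}+\{1\wedge(2t/\bar s)\}$. For $q(t)=t^\omega$, Condition~\ref{cond:bdry} thus holds with $r(t)=t^{1-\gamma}$ if $\omega<1-\gamma$, and it fails otherwise. By Theorem~\ref{thm:iid}(ii), for $\omega\in[0,1/2)$ the process $\Cbb/g^\omega$ converges weakly if and only if $\omega<1-\gamma$.
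\end{example}

\begin{remark}
The proof of Theorem~\ref{thm:main} uses only that $\bm u\mapsto\Exp_{\bm u}\Cn(\bm W)$ is a copula and that $W_j$ takes values in $\{0,1/n,\dots,1\}$, with mean $u_j$ and variance at most $\bar u_j/n$. It therefore applies to the empirical checkerboard copula, for which $nW_j$ is a random rounding of $nu_j$. That estimator is within $d/n$ of $\Cn$, and $\sqrt n\,q(c/n)\to\infty$ for $c>0$ and $q\in\Qc_\phi$. Under the conditions of Theorem~\ref{thm:main}, we obtain
\[
  \ind\{g\ge c/n\}\,\sqrt n(\Cn-C)/q(g)\dto\Cb_C/q(g),
\]
which extends the weak convergence result in \cite[Theorem~2.2]{BerBucVol17} in the same way.
\end{remark}

\begin{remark}
Theorem~\ref{thm:iid} leaves one case undecided: weights outside $\Qc$ combined with copulas that satisfy Condition~\ref{cond:first} but violate \eqref{eq:nondeg}. Theorem~\ref{thm:sharp} concerns the worst case at a given mixing rate, and an individual sequence may admit more weights.
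\end{remark}

\section{Application: weighted Cram\'er--von Mises statistics}
\label{sec:cvm}

To test for independence, Berghaus and Segers \cite{BerSeg18} proposed the statistic
\[
  T_{n,\gamma}=\int_{[0,1]^d}\{\Cbb(\bm u)\}^2\,g(\bm u)^{-\gamma}\diff\bm u,
\]
with $C$ equal to the independence copula. They found its limit for $\gamma<2$ under geometric mixing. Polynomial rates can now be allowed.

\begin{corollary}
Suppose that $\alpha(k)=\Oh(k^{-a})$ with $a>1$ and that $C$ satisfies Condition~\ref{cond:first} and \eqref{eq:linear}, as the independence copula does. For $0\le\gamma<2-1/a$, we have $T_{n,\gamma}\dto\int_{[0,1]^d}\Cb_C(\bm u)^2g(\bm u)^{-\gamma}\diff\bm u$.
\end{corollary}

\begin{proof}
Choose $0\le\omega<(1-1/a)/2$ with $\gamma-2\omega<1$. The set $\{g\le t\}$ has Lebesgue measure at most $2dt$, so $g^{2\omega-\gamma}$ is integrable. The map $f\mapsto\int f^2g^{2\omega-\gamma}$ is thus continuous on the space of continuous functions on $[0,1]^d$. Apply it to $\Cbb/g^\omega$ and use Corollary~\ref{cor:simple}.
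\end{proof}

\section{Application: estimation of a Pickands dependence function}
\label{sec:pick}

Let $C$ be an extreme-value copula. Its Pickands dependence function $A$ is defined on $\Delta=\{\bm t\in[0,1]^d:\sum_jt_j=1\}$ by $C(u^{t_1},\dots,u^{t_d})=u^{A(\bm t)}$ for $0<u<1$. The beta version \cite{BerSeg18} of the Cap\'er\`aa--Foug\`eres--Genest estimator \cite{CFG97} is given by
\[
  \ln\hat A_n(\bm t)=-\gamma_{\mathrm E}+\int_0^1\bigl[\Cnb(u^{t_1},\dots,u^{t_d})-\ind\{u\ge e^{-1}\}\bigr]\frac{\diff u}{u\ln u},
\]
where $\gamma_{\mathrm E}$ is Euler's constant. The same formula with $C$ in place of $\Cnb$ gives $\ln A(\bm t)$. The limit theorems for rank-based estimators of this type in \cite{GenSeg09,GudSeg12,BerSeg18} impose conditions on second derivatives. For $\hat A_n$, these can be dropped.

\begin{corollary}
Let $C$ be an extreme-value copula satisfying Condition~\ref{cond:first}, and let $\alpha(k)=\Oh(k^{-a})$ for some $a>1$. Then $\sqrt n(\hat A_n-A)\dto\mathbb A$ in $\ell^\infty(\Delta)$, where
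\[
  \mathbb A(\bm t)=A(\bm t)\int_0^1\Cb_C(u^{t_1},\dots,u^{t_d})\frac{\diff u}{u\ln u}.
\]
\end{corollary}

\begin{proof}
We first check \eqref{eq:linear}. We have $C_{jk}(s,t)=\exp\{-\ell(-\ln s,-\ln t)\}$, where $\ell$ is homogeneous of order one, has partial derivatives in $[0,1]$, and satisfies $x\vee y\le\ell(x,y)\le x+y$. Thus $\partial_sC_{jk}(s,t)=s^{-1}C_{jk}(s,t)\,\dot\ell_1(-\ln s,-\ln t)\le t/s$. Euler's identity gives $\dot\ell_1(x,y)\ge1-y/x$, and $s^{-1}C_{jk}(s,1-t)\ge1-t$. For $t\le1/2$, it follows that
\[
  1-\partial_sC_{jk}(s,1-t)\le t+\frac{\ln(1-t)}{\ln s}\le t+\frac{2t}{1-s}.
\]
Hence $p(t,s)\le4t/\bar s$, and Corollary~\ref{cor:simple} applies with some $\omega>0$. Now $g(u^{t_1},\dots,u^{t_d})\le u^{1/d}\wedge(1-u)$, and the $\omega$-th power of this bound is integrable with respect to $\diff u/|u\ln u|$. So $\sqrt n(\ln\hat A_n-\ln A)$ is the image of $\Cbb/g^\omega$ under a bounded linear map. The continuous mapping theorem and the delta method complete the proof.
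\end{proof}

\section{Proofs of the main results}
\label{sec:proof}

Multiplying $\phi$ by a constant does not change $\Qc_\phi$. Whenever Condition~\ref{cond:mix} is in force, we may thus assume that
\begin{equation}
\label{eq:norm}
  t+\sum_{k\ge1}\{\alpha(k)\wedge t\}\le\phi(t),\qquad t\in(0,1].
\end{equation}
As $\alpha(k)$ is nonincreasing, $b\{\alpha(b)\wedge\tau\}\le\phi(\tau)$ for integers $b\ge1$ and $\tau\in(0,1]$. Therefore
\begin{equation}
\label{eq:alpha}
  b\tau>\phi(\tau)\quad\Longrightarrow\quad\alpha(b)\le\phi(\tau)/b.
\end{equation}
The choice $\tau=2\phi(1)/b$ gives $\alpha(b)=\Oh(b^{-1-\kappa})$. Since $q$ is monotone and $\phi(t)\le\phi(2t)\le2\phi(t)$, the test \eqref{eq:test} is equivalent to
\begin{equation}
\label{eq:dyadic}
  \sum_{m\ge0}\exp\{-c\,q(2^{-m})^2/\phi(2^{-m})\}<\infty\qquad\text{for every }c>0.
\end{equation}
We call $r\in\Qc_\phi$ \emph{regular} if $r(t)/t^{3/4}$ is nonincreasing and $r^2\ge\phi$. By Lemma~\ref{lem:regular}, for each $q\in\Qc_\phi$ there is a regular $r$ with $r(t)=\oh\{q(t)\}$ as $t\downarrow0$.

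\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:simple}}

The minimum of $q$ and the function in Condition~\ref{cond:bdry} belongs to $\Qc_\phi$. Applying Lemma~\ref{lem:regular} to this minimum, we find a regular $r$ for which
\begin{equation}
\label{eq:rho}
  \rho(t)=r(t)\vee\sup_{0<s<1}p(t,s)\,r(\bar s)
\end{equation}
is $\oh\{q(t)\}$ as $t\downarrow0$. Put $\|f\|_\rho=\sup_{0<g\le1/2}|f|/\rho(g)$. Lemma~\ref{lem:expansion} gives $\Cbb\dto\Cb_C$, and Lemma~\ref{lem:boundary} gives $\|\Cbb\|_\rho=\Oh_\Prob(1)$. The sets $\{f:\|f\|_\rho\le M\}$ are closed, so $\|\Cb_C\|_\rho<\infty$ almost surely by the portmanteau theorem.

For $\delta\in(0,1/2]$, the continuous mapping theorem yields $\Cbb/q(g\vee\delta)\dto\Cb_C/q(g\vee\delta)$. For $f=\Cbb$ and for $f=\Cb_C$,
\[
  \Bigl\|\frac f{q(g)}-\frac f{q(g\vee\delta)}\Bigr\|_\infty\le\|f\|_\rho\,\sup_{t\le\delta}\frac{\rho(t)}{q(t)},
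\]
and the last factor tends to zero with $\delta$. Theorem~\ref{thm:main} follows from the standard approximation theorem for weak convergence \cite[Theorem~3.2]{Bil99}.

For Corollary~\ref{cor:simple}, take a regular $r=\oh(q)$. If $\bar s\le t$, then $p(t,s)r(\bar s)\le r(t)$. If $\bar s>t$, then \eqref{eq:linear} gives $p(t,s)r(\bar s)\le Kt\,r(\bar s)/\bar s\le Kr(t)$. So Condition~\ref{cond:bdry} holds. \qed

\subsection{Proof of Theorem~\ref{thm:iid}}

The sufficiency statements are contained in Theorem~\ref{thm:main}. The last sentence follows from part~(iii), Corollary~\ref{cor:simple} and Lemma~\ref{lem:second}. Assume from now on that $q$ is admissible.

\paragraph{Part (i)}
Since $q(g)$ is bounded, $\Cbb$ converges weakly in the space of continuous functions and is asymptotically equicontinuous. We use the expansion \eqref{eq:expansion} of Lemma~\ref{lem:expansion}, with the functions $\Psi_n$ and $\bm a_n$ defined there. Fix $\bm u^0\in[0,1]^d$ and let $\Sigma$ be the covariance matrix of $(\ind\{U_j\le u_j^0\})_{j=1}^d$. We claim that, for every $\bm z$ in the range of $\Sigma$,
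\begin{equation}
\label{eq:equi}
  \lim_{\delta\downarrow0}\limsup_{n\to\infty}\sup_{|\bm u-\bm u^0|_\infty\le\delta}|\Psi_n(\bm u,\bm z)-\Psi_n(\bm u^0,\bm z)|=0.
\end{equation}
Let $\eps>0$. Since $\bm a_n(\bm u^0)\dto N(\bm 0,\Sigma)$, the event $|\bm a_n(\bm u^0)+\bm z|_1<\eps$ has probability bounded away from zero for large $n$. For small $\delta$ and large $n$, it therefore meets the event that the remainder in \eqref{eq:expansion} and the oscillations of $\Cbb$, $\alpha_n$ and $\bm a_n$ on the $\delta$-ball around $\bm u^0$ are all at most $\eps$. The function $\Psi_n$ is $1$-Lipschitz in $\bm z$, so on the intersection the supremum in \eqref{eq:equi} is at most $7\eps$. This supremum is not random, and the claim follows.

Let $\mathcal D$ be the set of points of $(0,1)^d$ at which $C$ is differentiable. It has full Lebesgue measure by Rademacher's theorem. For $\bm u\in\mathcal D$ we have $\Psi_n(\bm u,\bm z)\to\bm z^\top\nabla C(\bm u)$, because $C$ is Lipschitz and $\sqrt n(\bm W-\bm u)$ is centered and bounded in $L^2$. By \eqref{eq:equi}, both of the following limits exist and
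\begin{equation}
\label{eq:limits}
  \lim_{n\to\infty}\Psi_n(\bm u^0,\bm z)=\lim_{\bm u\to\bm u^0,\ \bm u\in\mathcal D}\bm z^\top\nabla C(\bm u),
\end{equation}
where $\bm u=\bm u^0$ is allowed if $\bm u^0\in\mathcal D$. Taking $\bm z=\bm 0$ shows that $\Psi_n(\cdot,\bm 0)\to0$ at every point of $[0,1]^d$.

Let $J=\{j:0<u_j^0<1\}$. We show that the submatrix of $\Sigma$ indexed by $J$ is nonsingular. Otherwise $\sum_{j\in J}c_j\ind\{U_j\le u_j^0\}=c_0$ almost surely, with $c_k\ne0$ for some $k\in J$. Consider
\[
  Q(\bm w)=\Exp\Bigl(\sum_{j\in J}c_j\ind\{U_j\le w_j\}-c_0\Bigr)^2.
\]
This is an affine function plus a linear combination of bivariate margins of $C$, and $Q(\bm u^0)=0$. Since $\Psi_n(\cdot,\bm 0)\to0$ everywhere, $\sqrt n\,\Exp_{\bm u^0}Q(\bm W)\to0$. On the other hand, the triangle inequality in $L^2$ gives
\[
  Q(\bm w)^{1/2}\ge|c_k|\,|w_k-u_k^0|^{1/2}-\sum_{j\in J\setminus\{k\}}|c_j|\,|w_j-u_j^0|^{1/2}.
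\]
The variables $\sqrt n(W_j-u_j^0)$, $j\in J$, converge in law to independent nondegenerate normal variables. Hence $\liminf_n\sqrt n\,\Exp_{\bm u^0}Q(\bm W)>0$, a contradiction.

For $\bm u^0\in V_j$, we may thus take $\bm z$ in \eqref{eq:limits} to be the $j$-th unit vector. It follows that the restriction of $\partial C/\partial u_j$ to $\mathcal D$ has a continuous extension $L_j$ to $V_j$. By Fubini's theorem, $C$ is a primitive of $L_j$ on almost every line parallel to the $j$-th axis. By continuity, this holds on every such line in $V_j$, which is Condition~\ref{cond:first}.

\medskip
Lemma~\ref{lem:expansion} now identifies the weak limit of $\Cbb/q(g)$ as $\Cb_C/q(g)$. This limit is continuous and vanishes on $\{g=0\}$, so
\begin{equation}
\label{eq:vanish}
  \sup_{g(\bm u)\le t}|\Cb_C(\bm u)|=\oh\{q(t)\},\qquad t\downarrow0,\quad\text{almost surely}.
\end{equation}

\paragraph{Part (ii)}
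Let $q\in\Qc$. Fix $j\ne k$, and let $\bm u$ have coordinates $u_j=s$ and $u_k\in\{t,1-t\}$, all others being $1$. Then $g(\bm u)\le t$. According as $u_k=t$ or $u_k=1-t$, we write
\begin{align*}
  \Cb_C(\bm u)&=-\dot C_j(\bm u)\,\alpha_{C,j}(s)+\alpha_C(\bm u)-\dot C_k(\bm u)\,\alpha_{C,k}(t),\\
  \Cb_C(\bm u)&=\{1-\dot C_j(\bm u)\}\,\alpha_{C,j}(s)-\{\alpha_{C,j}(s)-\alpha_C(\bm u)\}-\dot C_k(\bm u)\,\alpha_{C,k}(1-t).
\end{align*}
In both lines, the last two terms are bounded by increments of $\alpha_C$ over boxes contained in $\{x_k\le t\}$ or in $\{x_k\ge1-t\}$. Apply Lemma~\ref{lem:strips} with a regular weight that is $\oh(q)$. By the portmanteau theorem, these increments are almost surely $\oh\{q(t)\}$, uniformly in $s$. By \eqref{eq:vanish}, so are the first terms. Each $\alpha_{C,j}$ is a standard Brownian bridge. Putting $h_\delta(s)=\sup_{t\le\delta}p(t,s)/q(t)$, we conclude that a Brownian bridge $\Bb$ satisfies
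\begin{equation}
\label{eq:hB}
  \sup_{0<s<1}h_\delta(s)|\Bb(s)|\to0,\qquad\delta\downarrow0,\quad\text{almost surely}.
\end{equation}
The variance of $\Bb(s)$ is bounded away from zero on compact subsets of $(0,1)$, so $h_\delta\to0$ uniformly on such sets. Let $h=h_{1/2}$. As $h\le h_\delta+1/q(\delta)$, the function $h$ is locally bounded, and \eqref{eq:hB} implies that $h(s)\Bb(s)\to0$ almost surely as $\bar s\to0$.

For $l\ge1$, let $H_l\in(0,\infty)$ be the supremum of $h$ on $\{s:2^{-l-1}<\bar s\le2^{-l}\}$, and choose $s_l$ in this set with $h(s_l)\ge H_l/2$. Then $H_l\Bb(s_l)\to0$ almost surely. Split the indices into four classes, according to the parity of $l$ and to whether $s_l\le1/2$. If $l'<l$ are in the same class, then $\bar s_{l'}\ge2\bar s_l$. The conditional variance of $\Bb(s_l)$ given its predecessors in the class is therefore at least $\bar s_l/2\ge2^{-l-2}$. Lemma~\ref{lem:gauss}, applied to each class, gives $\sum_l\exp(-c2^l/H_l^2)<\infty$ for all $c>0$. By Lemma~\ref{lem:regular}, there is $r\in\Qc$ with $H_lr(2^{-l})\to0$. For every $L$,
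\[
  \sup_{0<s<1}\frac{p(t,s)r(\bar s)}{q(t)}\le\sup_{l>L}H_lr(2^{-l})+r(1)\sup_{\bar s>2^{-L-1}}h_t(s).
\]
Letting first $t\downarrow0$ and then $L\to\infty$ proves Condition~\ref{cond:bdry}.

\paragraph{Part (iii)}
By (i) and (ii), it suffices to show that $q\in\Qc$. Say that \eqref{eq:nondeg} holds with $k=1$ and $j=2$. For $m\ge1$, let $t_m=2^{-m}$. The continuous function $s\mapsto\dot C_1(t_m,s,1,\dots,1)$ runs from $0$ to $1$, so it equals $1/2$ at some $s_m$. Put $Z_m=\Cb_C(t_m,s_m,1,\dots,1)$. By \eqref{eq:vanish}, $Z_m/q(t_m)\to0$ almost surely. For suitable constants $b_m$, the $Z_m$ have the same covariances as the variables
\[
  f_m=\ind\{U_1\le t_m\}\bigl(\ind\{U_2\le s_m\}-\tfrac12\bigr)-b_m\ind\{U_2\le s_m\}.
\]
Consider
\[
  \tilde f_m=f_m-\Exp(f_m\mid U_2)=\bigl(\ind\{U_2\le s_m\}-\tfrac12\bigr)\bigl\{\ind\{U_1\le t_m\}-\Prob(U_1\le t_m\mid U_2)\bigr\}.
\]
By \eqref{eq:nondeg}, there is $c_1>0$ such that $\Exp\tilde f_m^2\ge c_1t_m$ for all large $m$. Since $|\tilde f_m|\le1$ and $\Exp|\tilde f_m|\le t_m$, we also have $|\Exp\tilde f_l\tilde f_m|\le2^{-|l-m|/2}\sqrt{t_lt_m}$. Choose an integer $D$ with $2\sum_{i\ge1}2^{-Di/2}\le c_1/2$. For finite sums over large $m$ in one residue class modulo $D$, diagonal dominance gives
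\[
  \Var\Bigl(\sum_m\lambda_mZ_m\Bigr)\ge\Exp\Bigl(\sum_m\lambda_m\tilde f_m\Bigr)^2\ge\frac{c_1}2\sum_m\lambda_m^2t_m.
\]
The conditional variance of $Z_m$ given its predecessors in the class is thus at least $c_1t_m/2$. Lemma~\ref{lem:gauss}, applied to $Z_m/q(t_m)$ in each class, yields \eqref{eq:dyadic} with $\phi(t)=t$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

We construct a sequence whose first coordinate, on reaching a value of order $t$, stays there for a time of order $\phi(t)/t$. Long sojourns in the tails are also the mechanism of the counterexamples to the central limit theorem in \cite{DMR94}.

Assume without loss of generality that $\phi(1)\ge1$. Let $\ell_0=1$ and $\ell_m=\lceil2^m\phi(2^{-m})\rceil$ for $m\ge1$; this sequence is nondecreasing. Let $\pi_m=1/(2^{m+1}-1)$. For $\tau\in\Z$, $m\ge0$ and $1\le j\le d$, take independent variables as follows: $\xi_{\tau,m}\in\{0,1\}$ with $\Prob(\xi_{\tau,m}=0)^{\ell_m}=1-\pi_m$, symmetric signs $\eps_{\tau,m}$, and $\zeta_{\tau,j}$ uniform on $(0,1)$.

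Call level $m$ \emph{active} at time $i$ if $\xi_{\tau,m}=1$ for some $\tau\in(i-\ell_m,i]$. This has probability $\pi_m$, and level $0$ is always active. Let $M_i$ be the highest level active at time $i$, and let $T_i$ be the last $\tau\le i$ with $\xi_{\tau,M_i}=1$. Since $\prod_{l\ge m}(1-\pi_l)=1-2^{-m}$, we have $\Prob(M_i\ge m)=2^{-m}$. Define $\bm X_i=\bm U_i$ by
\[
  U_{i,1}=2^{-M_i-1}(1+\zeta_{i,1}),\qquad
  U_{i,2}=\tfrac12(1+\eps_{T_i,M_i}\zeta_{i,2}),\qquad
  U_{i,j}=\zeta_{i,j}\quad(j\ge3).
\]
This sequence is strictly stationary and has no ties almost surely, and $\bm U_i$ is uniform on $[0,1]^d$.

Suppose that no level $m$ with $\ell_m>k$ is active at time $0$. Then $(\bm U_i)_{i\ge k}$ is unchanged if all $\xi_{\tau,m}$ with $\tau\le0$ are set to zero. The sequence modified in this way is independent of $(\bm U_i)_{i\le0}$. Hence
\[
  \alpha(k)\le2\sum_{m:\,\ell_m>k}\pi_m,
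\]
which gives the two rates in the statement. For $t=2^{-l}$, it also gives
\[
  \sum_{k\ge1}\{\alpha(k)\wedge t\}\le t\ell_l+2\sum_{m>l}\pi_m\ell_m\le K\sum_{m\ge l}\phi(2^{-m})\le K\phi(t).
\]
So Condition~\ref{cond:mix} holds, and every $q\in\Qc_\phi$ is admissible by Corollary~\ref{cor:simple}.

Conversely, let $q$ be admissible. As before, Lemma~\ref{lem:expansion} implies \eqref{eq:vanish}. For $m\ge1$, put
\[
  Y_m=\Cb_C(2^{-m},\tfrac12,1,\dots,1)-\Cb_C(2^{-m-1},\tfrac12,1,\dots,1)+2^{-m-1}\alpha_{C,2}(\tfrac12).
\]
By \eqref{eq:vanish} and because $q(t)/t\to\infty$, we have $Y_m/q(2^{-m})\to0$ almost surely. The covariances of the $Y_m$ are the long-run covariances of the sequences $(\frac12\eps_{T_i,M_i}\ind\{M_i=m\})_{i\in\Z}$. The signs being independent, the $Y_m$ are uncorrelated, hence independent, and
\[
  \Var Y_m=\frac14\sum_{k\in\Z}\Prob(M_0=M_k=m,\ T_0=T_k).
\]
For $0\le k<\ell_m/2$, the event in this sum contains the intersection of three independent events:
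\begin{itemize}
\item $\xi_{\tau,m}=1$ for some $\tau\in(k-\ell_m,0]$, which has probability at least $1-(1-\pi_m)^{1/2}\ge\pi_m/2$;
\item $\xi_{\tau,m}=0$ for all $\tau\in(0,k]$, which has probability at least $1-\pi_m\ge2/3$;
\item no level above $m$ is active at time $0$ or at time $k$, which has probability at least $1-2^{-m}\ge1/2$.
\end{itemize}
Thus $\Var Y_m\ge\ell_m\pi_m/48\ge\phi(2^{-m})/96$. Lemma~\ref{lem:gauss} yields \eqref{eq:dyadic}, that is, $q\in\Qc_\phi$. \qed

\section{Auxiliary results}
\label{sec:aux}

In Sections~\ref{sec:exp}--\ref{sec:bdry}, we assume Condition~\ref{cond:mix} in the form \eqref{eq:norm}, and the constants $K$ depend on $d$ and $\kappa$ only. A \emph{box} is a product of $d$ subintervals of $[0,1]$ of any type.

\subsection{An expansion valid for every copula}
\label{sec:exp}

For $\bm w\in\{0,1/n,\dots,1\}^d$, define $\bm v=\bm v(\bm w)$ by letting $v_j$ be the $(nw_j)$-th order statistic of $U_{1,j},\dots,U_{n,j}$, with $v_j=0$ if $w_j=0$. However the ties are broken,
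\begin{equation}
\label{eq:ranks}
  U_{i,j}<v_j\quad\Longrightarrow\quad R_{i,j}\le nw_j\quad\Longrightarrow\quad U_{i,j}\le v_j.
\end{equation}
Consequently,
\begin{equation}
\label{eq:sandwich}
  \alpha_n\Bigl(\prod_j[0,v_j)\Bigr)\le\sqrt n\{\Cn(\bm w)-C(\bm v)\}\le\alpha_n(\bm v),
  \qquad
  \alpha_{n,j}(v_j-)\le\sqrt n(w_j-v_j)\le\alpha_{n,j}(v_j).
\end{equation}
We regard $C$ as a distribution function on $\R^d$. It is $1$-Lipschitz for the norm $|\cdot|_1$.

\begin{lemma}
\label{lem:expansion}
Let $\bm a_n(\bm u)=(\alpha_{n,j}(u_j))_{j=1}^d$ and $\Psi_n(\bm u,\bm z)=\sqrt n\,\Exp_{\bm u}\{C(\bm W+\bm z/\sqrt n)-C(\bm u)\}$. For every copula $C$,
\begin{equation}
\label{eq:expansion}
  \Cbb(\bm u)=\alpha_n(\bm u)+\Psi_n\{\bm u,-\bm a_n(\bm u)\}+\oh_\Prob(1),
\end{equation}
uniformly in $\bm u\in[0,1]^d$. Under Condition~\ref{cond:first}, $\Cbb\dto\Cb_C$ in $\ell^\infty([0,1]^d)$.
\end{lemma}

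In the absence of ties, the last statement is known from \cite{BucVol13,SegSibTsu17}.

\begin{proof}
The remainder in \eqref{eq:expansion} is $\Exp_{\bm u}e_n(\bm u,\bm W)$, where
\[
  e_n(\bm u,\bm w)=\sqrt n\bigl[\Cn(\bm w)-C\{\bm w-\bm a_n(\bm u)/\sqrt n\}\bigr]-\alpha_n(\bm u).
\]
By the Lipschitz property,
\[
  |e_n(\bm u,\bm w)|\le\bigl|\sqrt n\{\Cn(\bm w)-C(\bm v)\}-\alpha_n(\bm u)\bigr|+\sum_{j=1}^d\bigl|\sqrt n(w_j-v_j)-\alpha_{n,j}(u_j)\bigr|.
\]
By \eqref{eq:sandwich}, this is always at most $2(d+1)\|\alpha_n\|_\infty$, and $|\bm v-\bm w|_\infty\le\|\alpha_n\|_\infty/\sqrt n$. By \eqref{eq:sandwich} and the asymptotic equicontinuity of $\alpha_n$, it is $\oh_\Prob(1)$ uniformly over $|\bm w-\bm u|_\infty\le n^{-1/4}$. Chebyshev's inequality bounds the probability of $|\bm W-\bm u|_\infty>n^{-1/4}$ by $dn^{-1/2}$. This proves \eqref{eq:expansion}.

Now assume Condition~\ref{cond:first} and put $\bm h=\bm W-\bm u-\bm a_n(\bm u)/\sqrt n$. Changing one coordinate at a time, we get $C(\bm u+\bm h)-C(\bm u)=\sum_j\theta_jh_j$, where $\theta_j\in[0,1]$ is a difference quotient in the $j$-th coordinate (take $\theta_j=\dot C_j(\bm u)$ if $h_j=0$). Since $\sqrt n\,\Exp_{\bm u}h_j=-\alpha_{n,j}(u_j)$, the Cauchy--Schwarz inequality gives
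\[
  \Bigl|\Psi_n\{\bm u,-\bm a_n(\bm u)\}+\sum_j\dot C_j(\bm u)\alpha_{n,j}(u_j)\Bigr|
  \le\sum_j\bigl\{\Exp_{\bm u}|\theta_j-\dot C_j(\bm u)|^2\bigr\}^{1/2}\bigl\{\bar u_j^{1/2}+|\alpha_{n,j}(u_j)|\bigr\}.
\]
Fix $\delta>0$. On $\{\bar u_j\ge\delta\}$, the $j$-th term is uniformly $\oh_\Prob(1)$, because $\dot C_j$ is uniformly continuous on $\{\bar u_j\ge\delta/2\}$. On $\{\bar u_j<\delta\}$, it is at most $\delta^{1/2}+\sup_{\bar s<\delta}|\alpha_{n,j}(s)|$, which tends to zero in probability as first $n\to\infty$ and then $\delta\downarrow0$. Hence $\Cbb(\bm u)=\alpha_n(\bm u)-\sum_j\dot C_j(\bm u)\alpha_{n,j}(u_j)+\oh_\Prob(1)$ uniformly in $\bm u$, and the continuous mapping theorem applies.
\end{proof}

\subsection{A maximal inequality on sets of small probability}

In the next lemma, $N$ can be read as the expected number of clusters of visits to $A$. The use of random signs to handle many disjoint cells at once is borrowed from Rio's proof of the unweighted limit theorem \cite[Chapter~7]{Rio17}.

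\begin{lemma}
\label{lem:maximal}
Let $A$ be a Borel set with $\Prob(\bm U\in A)=t>0$, and suppose that $N=nt^2/\phi(t)\ge1$. With $\eta=\kappa/(4+2\kappa)$, we have, for all $x>0$,
\[
  \Prob\Bigl\{\sup_{B\text{ a box}}|\alpha_n(A\cap B)|>x\sqrt{\phi(t)}\Bigr\}\le Ke^{-x^2/K}+\frac K{xN^{\eta/4}}.
\]
\end{lemma}

\begin{proof}
Write $\sigma=\sqrt{\phi(t)}$, so that $\sqrt n\,t=\sqrt N\sigma$.

\emph{Step 1: a single function.} Let $|f|\le1$ and $\Prob\{f(\bm U)\ne0\}\le\tau\le t$. We show that
\begin{equation}
\label{eq:single}
  \Prob\{|\alpha_n(f)|>y\sigma\}\le K\exp\{-(t/\tau)^\kappa y^2/K\}+\frac K{yN^\eta},\qquad y>0.
\end{equation}
Cut $\{1,\dots,n\}$ into consecutive blocks of length $b$, the last one possibly shorter, and let $Y_1,Y_2,\dots$ be the centered sums of $f(\bm U_i)$ over the blocks. Each $Y_i$ takes values in an interval of length $2b$. Since $|\Cov\{f(\bm U_0),f(\bm U_k)\}|\le4\alpha(k)\wedge\tau$, inequality \eqref{eq:norm} gives $\sum_i\Exp Y_i^2\le8n\phi(\tau)$.

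We use the following coupling lemma \cite[Lemma~5.2]{Rio17}. Let $Y$ take values in an interval of length $\lambda$, and let $\mathcal A$ be a $\sigma$-field whose strong mixing coefficient with $\sigma(Y)$ is $\alpha$. From $\mathcal A$, $Y$ and an independent uniform variable, one can construct a copy $Y^*$ of $Y$ that is independent of $\mathcal A$ and satisfies $\Exp|Y-Y^*|\le2\lambda\alpha$.

Apply this recursively to the odd blocks, and then to the even blocks, leaving the first block of each parity unchanged. We obtain copies $Y_i^*$, independent within each parity, with $\sum_i\Exp|Y_i-Y_i^*|\le4n\alpha(b)$. Bernstein's inequality for the two independent sums and Markov's inequality for the coupling error yield
\begin{equation}
\label{eq:bernstein}
  \Prob\{|\alpha_n(f)|>y\sigma\}\le4\exp\Bigl[-\frac{y^2\sigma^2}{K\{\phi(\tau)+by\sigma/\sqrt n\}}\Bigr]+\frac{K\sqrt n\,\alpha(b)}{y\sigma}.
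\end{equation}
Let $\tau_0=tN^{\eta-1/2}\le t$ and $b=\lfloor\phi(t)/\tau_0\rfloor+1$. As $\phi(t)\ge t$, we have $b\le2\phi(t)/\tau_0$, and so $b\sigma/\sqrt n\le2\sigma^2N^{-\eta}$. Moreover $b\tau_0>\phi(t)\ge\phi(\tau_0)$, so \eqref{eq:alpha} gives
\[
  \alpha(b)\le(\tau_0/t)^\kappa\phi(t)/b\le tN^{-(1/2-\eta)(1+\kappa)}=tN^{-1/2-\eta}.
\]
The last term of \eqref{eq:bernstein} is thus at most $K/(yN^\eta)$. Since $\phi(\tau)\le(\tau/t)^\kappa\sigma^2$, the first term is at most $4\exp\{-(t/\tau)^\kappa y^2/K\}+4\exp(-yN^\eta/K)$. The inequality $e^{-z}\le1/z$ now gives \eqref{eq:single}.

\emph{Step 2: dyadic boxes.} Let $L\ge0$ be the integer with $\sqrt N\le2^L<2\sqrt N$. Given $\bm U\in A$, each $U_j$ has a continuous distribution. For each $j$, we can therefore choose nested partitions of $[0,1]$ at levels $l=0,\dots,L$, where level $l$ consists of $2^l$ intervals of conditional probability $2^{-l}$. A \emph{dyadic box of shape} $\bm l\in\{0,\dots,L\}^d$ is a product of such intervals, of level $l_j$ in coordinate $j$. Let $S_{\bm l}$ be the maximum of $|\alpha_n(A\cap B)|$ over the dyadic boxes $B$ of shape $\bm l$.

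Every box lies between two boxes $B^-\subset B^+$ whose sides are unions of level-$L$ intervals and for which $\Prob\{\bm U\in A\cap(B^+\setminus B^-)\}\le2d\,2^{-L}t$. Each side of $B^\pm$ is a disjoint union of dyadic intervals, at most two per level. So $B^\pm$ is a disjoint union of dyadic boxes, at most $2^d$ per shape. As $\sqrt n\,t2^{-L}\le\sigma$,
\begin{equation}
\label{eq:chain}
  \sup_B|\alpha_n(A\cap B)|\le2d\sigma+2^d\sum_{\bm l}S_{\bm l}.
\end{equation}

\emph{Step 3: one shape.} Fix $\bm l$, and let $l=|\bm l|_\infty$ be attained in coordinate $j$. Sort the dyadic boxes of shape $\bm l$ into $2^{\lfloor\eta l\rfloor}$ groups, according to the interval of level $\lfloor\eta l\rfloor$ that contains their $j$-th side. Within a group $\mathcal G$, the sets $A\cap B$ are disjoint and have total probability $\tau=2^{-\lfloor\eta l\rfloor}t$. For real numbers $z_B$ and independent symmetric signs $\eps_B$, the inequality $|\sum_B\eps_Bz_B|\ge\max_B|z_B|$ holds with probability at least $1/2$. With signs independent of the data, it follows that
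\[
  \Prob\Bigl\{\max_{B\in\mathcal G}|\alpha_n(A\cap B)|>y\sigma\Bigr\}
  \le2\,\Prob\Bigl\{\Bigl|\alpha_n\Bigl(\sum_{B\in\mathcal G}\eps_B\ind_{A\cap B}\Bigr)\Bigr|>y\sigma\Bigr\}.
\]
Apply \eqref{eq:single} conditionally on the signs and sum over the groups:
\begin{equation}
\label{eq:shape}
  \Prob(S_{\bm l}>y\sigma)\le K2^{\eta l}\Bigl\{\exp(-2^{\kappa\eta l}y^2/K)+\frac1{yN^\eta}\Bigr\}.
\end{equation}

\emph{Step 4: summation.} By enlarging $K$, we may assume $x\ge4d$. Choose $c_0=c_0(d,\kappa)>0$ such that $2^dc_0\sum_{\bm l}2^{-\kappa\eta|\bm l|_\infty/4}\le1/2$, the sum being over all vectors of nonnegative integers. Use \eqref{eq:shape} with $y=c_0x2^{-\kappa\eta l/4}$. At most $d(l+1)^{d-1}$ shapes have $|\bm l|_\infty=l$. By \eqref{eq:chain}, the probability in the lemma is at most
\[
  K\sum_{l=0}^L(l+1)^{d-1}2^{\eta l}\Bigl\{\exp(-2^{\kappa\eta l/2}x^2/K)+\frac{2^{\kappa\eta l/4}}{xN^\eta}\Bigr\}
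  \le Ke^{-x^2/K}+\frac{K2^{3\eta L/2}}{xN^\eta}.
\]
Since $2^L<2\sqrt N$, the proof is complete.
\end{proof}

For $t\in[0,1]$, let $\Omega_n(t)$ be the supremum of $|\alpha_n(B)|$ over all boxes $B$ contained in one of the $2d$ strips $\{x_j\le t\}$ and $\{x_j\ge1-t\}$. Let $r$ be regular. The function $r(t)/t$ is strictly decreasing, so for large $n$ there is a unique $t_n\in(0,1]$ with $r(t_n)=\sqrt n\,t_n$. We have $t_n\to0$ and
\begin{equation}
\label{eq:tn}
  \sqrt n\,t\le r(t)\quad\text{for }t\le t_n,\qquad r(t)\le\sqrt n\,t\quad\text{for }t\ge t_n.
\end{equation}

\begin{lemma}
\label{lem:strips}
If $r$ is regular, then $\Lambda_n=\sup_{0\le t\le1}\Omega_n(t)/r(t\vee t_n)=\Oh_\Prob(1)$.
\end{lemma}

\begin{proof}
Since $\Omega_n$ is nondecreasing and $r(2t)\le2r(t)$, the variable $\Lambda_n$ is at most twice the maximum of $\Omega_n(2^{-m})/r(2^{-m})$ over those $m\ge0$ for which $2^{-m}\ge t_n$. For such $m$, the number $N_m=n4^{-m}/\phi(2^{-m})$ is at least $1$, by \eqref{eq:tn} and because $r^2\ge\phi$. Also $N_m\ge2N_{m+1}$, so the sum of $N_m^{-\eta/4}$ over these $m$ is at most $K$. Apply Lemma~\ref{lem:maximal} to each strip of width $2^{-m}$, with $x=Mr(2^{-m})/\phi(2^{-m})^{1/2}\ge M$. We get
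\[
  \Prob(\Lambda_n>2M)\le K\sum_{m\ge0}\exp\Bigl\{-\frac{M^2r(2^{-m})^2}{K\phi(2^{-m})}\Bigr\}+\frac KM.
\]
The bound does not depend on $n$. It tends to zero as $M\to\infty$, by \eqref{eq:dyadic} and dominated convergence.
\end{proof}

\subsection{The boundary regions}
\label{sec:bdry}

\begin{lemma}
\label{lem:boundary}
Assume Condition~\ref{cond:first}. Let $r$ be regular, and let $\rho$ and $\Lambda_n$ be as in \eqref{eq:rho} and Lemma~\ref{lem:strips}. For all large $n$ and all $\bm u$ with $0<g(\bm u)\le1/2$,
\[
  |\Cbb(\bm u)|\le K(1+\Lambda_n)^5\,\rho\{g(\bm u)\}.
\]
\end{lemma}

\begin{proof}
Put $t=g(\bm u)$. If $t\le t_n$, we use that $\Cnb$ is a copula, as in \cite{BerSeg18}: by \eqref{eq:trivial} and \eqref{eq:tn}, $|\Cbb(\bm u)|\le d\,r(t)$. Let $t>t_n$ from now on. With $\bm v=\bm v(\bm W)$ as in Section~\ref{sec:exp}, put
\[
  y_j=\bar u_j\vee t,\qquad D_j=\sqrt n\,|v_j-u_j|/r(y_j).
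\]

\emph{Step 1: the displacements.} By \eqref{eq:tn}, $|v_j-u_j|\le D_jy_j$, so that $\bar v_j\vee t_n\le y_j(1+D_j)$. By \eqref{eq:sandwich}, the regularity of $r$ and Young's inequality,
\[
  \frac{\sqrt n\,|v_j-W_j|}{r(y_j)}\le\frac{\Omega_n(\bar v_j)}{r(y_j)}\le\Lambda_n(1+D_j)^{3/4}\le\tfrac14\Lambda_n^4+\tfrac34(1+D_j).
\]
Hence $D_j\le4\sqrt n\,|W_j-u_j|/r(y_j)+3+\Lambda_n^4$. Since $n\Var W_j\le y_j\le r(y_j)^2$, we find
\begin{equation}
\label{eq:D}
  \Exp_{\bm u}D_j\le7+\Lambda_n^4.
\end{equation}

\emph{Step 2: an integral of $p$.} We claim that
\begin{equation}
\label{eq:intp}
  \sqrt n\,\Bigl|\int_{u_j}^{v_j}p(t,s)\diff s\Bigr|\le17\rho(t)D_j.
\end{equation}
As $p\le1$, the definition of $\rho$ and the regularity of $r$ give
\[
  p(t,s)\le\frac{\rho(t)}{r(\bar s\vee t)}\le\frac{\rho(t)}{r(y_j)}\max\Bigl\{1,\Bigl(\frac{y_j}{\bar s\vee t}\Bigr)^{3/4}\Bigr\}.
\]
If $|v_j-u_j|\le y_j/2$, the maximum is at most $2$ for $s$ between $u_j$ and $v_j$. Otherwise, its integral over this range is at most $|v_j-u_j|+2\int_0^{y_j}(y_j/s)^{3/4}\diff s=|v_j-u_j|+8y_j\le17|v_j-u_j|$. This proves \eqref{eq:intp}.

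\emph{Step 3: the case $u_k=t$ for some $k$.} Here $y_k=t$ and $v_k\le t(1+D_k)$. The two boxes in the first part of \eqref{eq:sandwich} lie in the strip $\{x_k\le v_k\}$, so
\[
  \sqrt n\,|\Cn(\bm W)-C(\bm v)|\le\Omega_n(v_k)\le\Lambda_nr(t)(1+D_k).
\]
Pass from $\bm u$ to $\bm v$ one coordinate at a time, changing the $k$-th coordinate last. As long as that coordinate equals $t$, the derivative of $C$ in coordinate $j\ne k$ at the value $s$ is at most $p(t,s)$. For the last change we use the Lipschitz property. By \eqref{eq:intp},
\[
  \sqrt n\,|C(\bm v)-C(\bm u)|\le17\rho(t)\sum_{j\ne k}D_j+r(t)D_k.
\]
Add the two bounds, apply $\Exp_{\bm u}$ and use \eqref{eq:D}.

\emph{Step 4: the case $\max_{k\ne j}(1-u_k)=t$ for some $j$.} For $k\ne j$ we have $y_k=t$ and $1-v_k\le t(1+D_k)$. Put
\[
  \tilde C(\bm x)=x_j-C(\bm x)=\Prob(U_j\le x_j,\ U_k>x_k\text{ for some }k\ne j).
\]
Likewise, $W_j-\Cn(\bm W)$ is the proportion of indices $i$ with $R_{i,j}\le nW_j$ and $R_{i,k}>nW_k$ for some $k\ne j$. By \eqref{eq:ranks}, it lies between the proportions of the $\bm U_i$ in the two sets
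\[
  \{x_j<v_j,\ x_k>v_k\text{ for some }k\ne j\}\quad\text{and}\quad\{x_j\le v_j,\ x_k\ge v_k\text{ for some }k\ne j\}.
\]
Both sets have probability $\tilde C(\bm v)$. Splitting them according to the first such $k$, we write each as a disjoint union of $d-1$ boxes, the one with index $k$ lying in $\{x_k\ge v_k\}$. Therefore
\[
  \sqrt n\,|W_j-\Cn(\bm W)-\tilde C(\bm v)|\le\Lambda_nr(t)\sum_{k\ne j}(1+D_k).
\]
Now pass from $\bm u$ to $\bm v$ by changing the $j$-th coordinate first. As $u_k\ge1-t$ for $k\ne j$, the derivative of $\tilde C$ during this change lies in $[0,(d-1)p(t,s)]$. The Lipschitz property covers the other changes, and so
\[
  \sqrt n\,|\tilde C(\bm v)-\tilde C(\bm u)|\le17(d-1)\rho(t)D_j+r(t)\sum_{k\ne j}D_k.
\]
Since $\Exp_{\bm u}W_j=u_j$, we have $\Cbb(\bm u)=-\sqrt n\,\Exp_{\bm u}\{W_j-\Cn(\bm W)-\tilde C(\bm u)\}$. The result follows from the last two displays and \eqref{eq:D}.
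\end{proof}

\subsection{Regular weights}

\begin{lemma}
\label{lem:regular}
Let $\phi$ be a rate function and put $\phi_m=\phi(2^{-m})$. Let $y_0,y_1,\ldots>0$ satisfy $\sum_m\exp(-cy_m^2/\phi_m)<\infty$ for all $c>0$. Then there is a regular $r\in\Qc_\phi$ with $r(2^{-m})=\oh(y_m)$. In particular, for every $q\in\Qc_\phi$ there is a regular $r$ with $r(t)=\oh\{q(t)\}$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
Choose $m_1<m_2<\cdots$ such that $\sum_{m\ge m_k}\exp\{-y_m^2/(k^3\phi_m)\}\le2^{-k}$. Put $z_m=y_m/k$ for $m_k\le m<m_{k+1}$, and $z_m=y_m$ for $m<m_1$. Then $z_m=\oh(y_m)$, and the numbers $x_m=z_m^2/\phi_m$ satisfy $\sum_me^{-cx_m}<\infty$ for all $c>0$. In particular, $x_*=\inf_mx_m>0$. Define
\[
  r(t)=\inf_{m\ge0}z_m\max\{1,(2^mt)^{3/4}\}.
\]
Then $r$ is nondecreasing and $r(t)/t^{3/4}$ is nonincreasing, so $r$ is continuous. Also $r(2^{-m})\le z_m$. We have $\phi_m/\phi_l\ge2^{\kappa(l-m)}$ for $m\le l$ and $\phi_m/\phi_l\ge2^{l-m}$ for $m>l$. As $\kappa\le1/2$, it follows that $r(2^{-l})^2/\phi_l\ge\inf_mx_m2^{\kappa|l-m|}\ge x_*$. Hence
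\[
  \sum_l\exp\{-c\,r(2^{-l})^2/\phi_l\}\le\sum_me^{-cx_m}\sum_{i\in\Z}\exp\{-cx_*(2^{\kappa|i|}-1)\}<\infty.
\]
So $r\in\Qc_\phi$ and $r^2\ge x_*\phi/2$, and a constant multiple of $r$ is regular. For the last statement, take $y_m=q(2^{-m-1})$.
\end{proof}

\subsection{Two facts used for the converse statements}

\begin{lemma}
\label{lem:gauss}
Let $(Z_m)_m$ be a centered Gaussian sequence with $\Var(Z_m\mid Z_l,\,l<m)\ge\tau_m^2>0$. If $Z_m\to0$ almost surely, then $\sum_m\exp(-c/\tau_m^2)<\infty$ for all $c>0$.
\end{lemma}

\begin{proof}
Let $Z$ be standard normal and let $\eps>0$. A normal variable with variance at least $\tau^2$ falls in $[-\eps,\eps]$ with probability at most $\Prob(|Z|\le\eps/\tau)$, whatever its mean. For large $L$, successive conditioning gives
\[
  0<\Prob(|Z_m|\le\eps\text{ for all }m\ge L)\le\prod_{m\ge L}\Prob(|Z|\le\eps/\tau_m).
\]
Thus $\sum_m\Prob(|Z|>\eps/\tau_m)<\infty$. Finally, $\Prob(|Z|>x)\ge e^{-x^2}/K$ for $x\ge0$.
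\end{proof}

\begin{lemma}
\label{lem:second}
The second-order condition implies \eqref{eq:nondeg}.
\end{lemma}

\begin{proof}
Let $K_0\ge1$ be a constant for which \eqref{eq:second} holds, let $t<1/(8K_0)$, and put $\psi(s)=\partial_sC_{12}(t,s)=\Prob(U_1\le t\mid U_2=s)$. Then $\int_0^1\psi=t$, and we need a lower bound for $I=\int_0^1\psi(1-\psi)$. If $\{\psi>3/4\}$ has Lebesgue measure at most $t/2$, then the integral of $\psi$ over its complement is at least $t/2$, and $I\ge t/8$.

Otherwise $\psi(s)>3/4$ for some $s$ with $\bar s\ge t/4$. By \eqref{eq:second}, $\psi(1/2)\le4K_0t<1/2$. So $\psi(s_0)=1/2$ for some $s_0$ with $\bar s_0\ge t/4$. Again by \eqref{eq:second}, $|\psi'(s)|\le4K_0/\bar s_0$ for $|s-s_0|\le\bar s_0/2$. Hence $1/4\le\psi(s)\le3/4$ for $|s-s_0|\le\bar s_0/(16K_0)$, and $I\ge3t/(512K_0)$.
\end{proof}

\end{document}
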